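\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\pa}{\partial}
\newcommand{\A}{\mathcal{A}}
\newcommand{\CM}{\mathcal{C}_M}
\newcommand{\Hr}{H_{\mathrm{rad}}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\title[Moduli of continuity and radial wave equations]
{Moduli of continuity and radial wave equations with minimal regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hidano, Jiang, Lee and Wang showed that the 3-D equation
\[ \Box u=a|\pa_t u|^2+b|\nabla_x u|^2 \]
is unconditionally well-posed for radial data in $H^s\times H^{s-1}$, $3/2<s<2$, and that small solutions are almost global. Their proof combines Morawetz estimates with a fractional chain rule for Muckenhoupt weights. We give a short proof that needs no harmonic analysis beyond Plancherel's theorem. After integration along characteristics, the Picard map preserves a bound on the $L^2$ and $L^\infty$ moduli of continuity at each scale separately. No fractional derivative of the nonlinearity has to be estimated.
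\end{abstract}

\keywords{Nonlinear wave equations, radial solutions, modulus of continuity, unconditional uniqueness, almost global existence}
\subjclass[2010]{35L70, 35L15}

\maketitle

\section{Introduction}
The subject of this paper is the Cauchy problem
\begin{equation}\label{nlw}
\begin{gathered}
\Box u=a|\pa_t u|^2+b|\nabla_x u|^2,\qquad (t,x)\in\R_+\times\R^3,\\
u(0)=u_0\in\Hr^s,\qquad \pa_t u(0)=u_1\in\Hr^{s-1},
\end{gathered}
\end{equation}
with real constants $(a,b)\ne(0,0)$. We write $\Box=\pa_t^2-\Delta$ and $\pa=(\pa_t,\nabla_x)$, and $\Hr^s$ is the radial subspace of $H^s(\R^3)$. Scaling singles out the index $s_c=3/2$. Our aim is an elementary proof of well-posedness for $s_c<s<2$.

\subsection{Quadratic semi-linear wave equation}
Without symmetry, the equation is locally well-posed for $s>2$ by Ponce-Sideris \cite{PS}, and the counterexamples of Lindblad \cite{Ld93,Ld96} rule out $s\le2$ in general. For radial data, Klainerman-Machedon \cite{KM} reached $s=2$, and Hidano-Yokoyama \cite{HY} showed that small solutions of this regularity are almost global. The range $3/2<s<2$ was settled by Hidano-Jiang-Lee-Wang \cite{HJLW}. Wang \cite{W} later treated quasilinear equations, using weighted Littlewood-Paley theory.

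By a \emph{solution} on $[0,T]$ we mean a radial function
\[ u\in L^\infty([0,T];H^s)\cap Lip([0,T];H^{s-1}) \]
that satisfies \eqref{nlw}, the equation being taken in the sense of distributions. The nonlinearity then lies in $L^\infty_tL^1_x$, so $\pa_t^2u\in L^\infty_tH^{-2}$. Hence $(u,\pa_tu)$ is bounded and weakly continuous from $[0,T]$ to $H^s\times H^{s-1}$, and the initial conditions make sense. Throughout, we put
\[
\al=2\de=s-\frac32,\qquad w(r)=\frac{\min(|r|^\al,1)}{|r|},\qquad K_T=\int_0^Tw(r)\,dr .
\]
We shall reprove the main theorem of \cite{HJLW}, in the following form.

\begin{thm}\label{main}
Let $s\in(3/2,2)$. For $(u_0,u_1)\in\Hr^s\times\Hr^{s-1}$ set
\[
\ep=\|\pa u(0)\|_{\dot H^{s-1}}+\|\pa u(0)\|_{\dot H^{s-1}}^{1/2}\|\pa u(0)\|_{\dot H^{2-s}}^{1/2}.
\]
On any interval $[0,T]$, the problem \eqref{nlw} has at most one solution. There is $c_0=c_0(s,a,b)>0$ such that a solution exists whenever
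\begin{equation}\label{small}
\ep K_T\le c_0 .
\end{equation}
This solution belongs to $C([0,T];H^s)\cap C^1([0,T];H^{s-1})$, depends continuously in that space on the data subject to \eqref{small}, and satisfies
\begin{equation}\label{kss}
\|r^{-1/2+\de}\langle r\rangle^{-\de}\pa u\|_{L^2([0,T]\times\R^3)}\lesssim K_T^{1/2}\|\pa u(0)\|_{L^2}.
\end{equation}
In particular, for suitable $c,\ep_0>0$ depending only on $s,a,b$, one may take $T$ to be
\begin{equation}\label{life}
T_\ep=\begin{cases}\exp(c\ep^{-1}),&0<\ep<\ep_0,\\[2pt] c\,\ep^{-\frac1{s-3/2}},&\ep\ge\ep_0.\end{cases}
\end{equation}
\end{thm}

\begin{rem}\label{threshold}
In \cite[Theorem 1.1]{HJLW} the two cases of \eqref{life} are separated at $\ep=1$. The result proved there, \cite[Theorem 1.3]{HJLW}, has a constant $\ep_0$, as above. Our proof allows $\ep_0=1$ when $|a|+|b|$ is small. It also allows $\ep_0=1$ for all $a,b$ if $\exp(c\ep^{-1})$ is replaced by $c\exp(c\ep^{-1})$. Some such normalization is necessary, see Remark \ref{ode}.
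\end{rem}

\subsection{Moduli of continuity}
In \cite{HJLW}, Morawetz estimates are applied to a fractional derivative of $u$. This calls for a weighted fractional chain rule. That rule rests in turn on the $A_p$ theory of singular integrals, square functions and vector-valued maximal functions. We work instead with a single scalar unknown on the line.

Let $v(t,r)=ru(t,|r|)$, an odd function of $r\in\R$. We call
\begin{equation}\label{profile}
f(t,y)=(v_t+v_r)(t,y-t)
\end{equation}
the \emph{profile} of $u$. Its initial value $f_0$ is determined by $(u_0,u_1)$. For a free wave, $f$ does not depend on $t$. The derivatives $(u_t,u_r)$ are recovered from the profile as $P[f]=(P_0,P_1)$, where
\begin{equation}\label{P}
\begin{aligned}
2rP_0(t,r)&=f(t,t+r)-f(t,t-r),\\
2rP_1(t,r)&=f(t,t+r)+f(t,t-r)-\int_{-1}^1f(t,t+\theta r)\,d\theta .
\end{aligned}
\end{equation}
Put $N(P)=a|P_0|^2+b|P_1|^2$ and $F[f]=rN(P[f])$. As we check in Lemma \ref{equiv}, the problem \eqref{nlw} becomes
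\begin{equation}\label{IE}
f=f_0+I[f],\qquad I[f](t,y)=\int_0^tF[f](\tau,y-\tau)\,d\tau .
\end{equation}

For $f$ continuous on $[0,T]\times\R$, $q\in\{2,\infty\}$ and $h>0$, define
\begin{gather*}
f^*(y)=\sup_{0\le t\le T}|f(t,y)|,\qquad \|f\|_q=\|f^*\|_{L^q(\R)},\\
\om_q(f,h)=\sup_{|k|\le h}\|f(\cdot,\cdot+k)-f\|_q .
\end{gather*}
Note that the supremum in time is taken first. We use the same notation for functions of $y$ alone. Let $\CM$ be the set of bounded continuous $f$ such that
\[ \om_\infty(f,h)\le M\min(h^\al,1)\quad\text{for all }h>0. \]
The next result takes the place of the chain rule.

\begin{thm}\label{key}
Let $f,g\in\CM$, $q\in\{2,\infty\}$ and $h>0$. Then $I[f]$ is bounded and continuous, and
\begin{align}
\|I[f]-I[g]\|_q&\le C_1MK_T\,\|f-g\|_q,\label{lip}\\
\om_q(I[f],h)&\le C_1MK_T\,\om_q(f,h),\label{mod}
\end{align}
where $C_1$ is an absolute constant times $|a|+|b|$.
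\end{thm}

The scale $h$ is the same on both sides of \eqref{mod}. The case $q=\infty$ keeps the iteration inside $\CM$, and the case $q=2$ propagates the Sobolev regularity.

The ingredients have a long history. Passing to $ru$ and integrating along characteristics is classical. For derivative nonlinearities and smoother radial data, see Sideris \cite{Si} and, more recently, Chen-Palmieri \cite{CP}. At the $H^2$ level the reduction is combined with the maximal function in \cite{KM} and in Zhou-Lei \cite{ZL}, through an averaging formula like \eqref{avg} below. Our estimate \eqref{st1} is a radial version of the Keel-Smith-Sogge estimate \cite{KSS}, as refined in \cite{HY}. The weight $w$, and the device of contracting in a weak norm, are as in \cite{HJLW}. We derive \eqref{mod} from a Lipschitz bound and a bound on one full derivative. This is the idea of nonlinear interpolation, see Peetre \cite{Pe} and Tartar \cite{Ta}, and \cite{BS,ABITZ} for applications to evolution equations. Our contribution is the observation that, for the profile and in the norms $\|\cdot\|_q$, both bounds follow from one change of variables, for $q=2$ and $q=\infty$ at once.

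The argument is specific to three dimensions. It does not reprove the weighted chain rule itself, or the results of \cite{HJLW} in other dimensions.

\subsubsection*{Concerning the paper}
Section \ref{prelim} contains two linear lemmas, the proof of Theorem \ref{key}, and the derivation of \eqref{IE}. Theorem \ref{main} is proved in Section \ref{lwp}. None of the results cited above is used in the proofs. Implicit constants never depend on $T$, $M$ or $h$.

\section{Preliminaries}\label{prelim}

\subsection{Sobolev norms}
We begin with three standard consequences of Plancherel's theorem.

\begin{lem}\label{sob}
{\rm(i)} For $\nu\ge0$, the map $R\phi(r)=r\phi(|r|)$ is a bijection from $\Hr^\nu$ onto the odd functions in $H^\nu(\R)$, and $\|\phi\|_{\dot H^\nu(\R^3)}^2=2\pi\|R\phi\|_{\dot H^\nu(\R)}^2$.

{\rm(ii)} For $g\in L^2(\R)$,
\begin{equation}\label{besov}
\|g\|_{\dot H^{s-1}}^2\simeq\int_0^\infty\om_2(g,h)^2\,h^{1-2s}\,dh .
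\end{equation}

{\rm(iii)} $H^{s-1}(\R)$ embeds in the bounded continuous functions, and
\[
\om_\infty(g,h)\lesssim\Big(\|g\|_{\dot H^{s-1}}+\|g\|_{\dot H^{s-1}}^{1/2}\|g\|_{\dot H^{2-s}}^{1/2}\Big)\min(h^\al,1).
\]
\end{lem}

\begin{proof}
(i) Polar coordinates give the case $\nu=0$. They also give $R\hat\phi=i\widehat{R\phi}$ for the unitary Fourier transforms, and the general case follows.

(ii) We have
\[
\int4\sin^2(h\xi/2)|\hat g|^2\,d\xi\le\om_2(g,h)^2\le\int\min(h^2\xi^2,4)|\hat g|^2\,d\xi .
\]
Both multipliers integrate against $h^{1-2s}dh$ to a constant times $|\xi|^{2(s-1)}$.

(iii) Note that $s-1=\frac12+\al$ and $2-s=\frac12-\al$. By the Cauchy-Schwarz inequality,
\[
\om_\infty(g,h)\le\int\min(h|\xi|,2)|\hat g|\,d\xi\lesssim h^\al\|g\|_{\dot H^{s-1}} .
\]
Splitting the integral at $|\xi|=\la$, we get in the same way
\[
\|g\|_{L^\infty}\le\|\hat g\|_{L^1}\lesssim\la^\al\|g\|_{\dot H^{2-s}}+\la^{-\al}\|g\|_{\dot H^{s-1}} .
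\]
It remains to optimize in $\la>0$.
\end{proof}

In \eqref{profile}, $v_t$ is odd and $v_r$ is even, so they are orthogonal in $\dot H^\nu(\R)$. Thus (i) gives
\begin{equation}\label{iso}
\|\pa u(t)\|_{\dot H^\nu(\R^3)}^2=2\pi\|f(t)\|_{\dot H^\nu(\R)}^2,\qquad0\le\nu\le s-1 .
\end{equation}
In particular $f_0\in H^{s-1}(\R)$, and by (iii) there is $C_0=C_0(s)$ such that
\begin{equation}\label{data}
\om_\infty(f_0,h)\le C_0\,\ep\min(h^\al,1).
\end{equation}

\subsection{Space-time estimates}
Let $\mu$ be Lebesgue measure on $[-1,1]$ plus unit masses at $\pm1$. For a continuous function $g\ge0$ on $\R$, set
\[
\A g(t,r)=\int g(t+\theta r)\,d\mu(\theta),\qquad
Sg(y)=\int_0^Tw(y-\tau)\,\A g(\tau,y-\tau)\,d\tau .
\]

\begin{lem}\label{st}
With absolute implicit constants,
\begin{align}
\|w^{1/2}\A g\|_{L^2([0,T]\times\R)}&\lesssim K_T^{1/2}\|g\|_{L^2},\label{st1}\\
\|Sg\|_{L^q}&\lesssim K_T\|g\|_{L^q},\qquad q\in\{2,\infty\}.\label{st2}
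\end{align}
\end{lem}

\begin{proof}
The weight $w$ is even and decreases in $|r|$. So its integral over any interval of length $\la T$, $\la\ge1$, is at most $2\la K_T$. For $0<|\theta|\le1$, the substitution $z=t+\theta r$ therefore gives
\[
\int_0^T\!\!\int_\R w(r)g(t+\theta r)^2\,dr\,dt
=\int_\R g(z)^2\int_{\{r:\,0\le z-\theta r\le T\}}w(r)\,dr\,dz
\le\frac{2K_T}{|\theta|}\|g\|_{L^2}^2 .
\]
Since $\int|\theta|^{-1/2}d\mu<\infty$, Minkowski's inequality yields \eqref{st1}.

Next, $\int_0^Tw(y-\tau)\,d\tau\le2K_T$ for every $y$. This proves \eqref{st2} for $q=\infty$. With the Cauchy-Schwarz inequality in $\tau$, it also gives $\|Sg\|_{L^2}^2\le2K_T\|w^{1/2}\A g\|_{L^2}^2$. So the case $q=2$ follows from \eqref{st1}.
\end{proof}

\subsection{Proof of Theorem \ref{key}}
By homogeneity in $(a,b)$ we may assume $|a|+|b|=1$. The map $f\mapsto P[f]$ is linear, and \eqref{P} shows that
\begin{equation}\label{P1}
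|rP[f]|\le\A(f^*).
\end{equation}
The right sides of \eqref{P} do not change if the constant $f(t,t)$ is subtracted from $f(t,\cdot)$. Hence $|rP[f]|\le4\om_\infty(f,|r|)$, and so
\begin{equation}\label{P2}
|P[f](t,r)|\le4Mw(r),\qquad f\in\CM .
\end{equation}
In particular $|F[f]|\lesssim M^2|r|w^2\le M^2w$. As $F[f]$ is continuous for $r\ne0$, the function $I[f](t,y)=\int_{y-t}^yF[f](y-r,r)\,dr$ is bounded, and it is continuous by dominated convergence.

\smallskip\noindent\emph{Differences.}
By \eqref{P1} and \eqref{P2},
\begin{equation}\label{Fdiff}
|F[f]-F[g]|\le\big(|P[f]|+|P[g]|\big)\,|rP[f-g]|\lesssim Mw\,\A\big((f-g)^*\big).
\end{equation}
Thus $(I[f]-I[g])^*\lesssim MS\big((f-g)^*\big)$, and \eqref{lip} follows from \eqref{st2}.

\smallskip\noindent\emph{One derivative.}
Suppose that $g\in\CM$ has a bounded continuous derivative $g_y$, and write $P=P[g]$. Integration by parts in $\theta$ shows that
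\begin{equation}\label{avg}
P_j(t,r)=\frac12\int_{-1}^1\theta^j\,g_y(t,t+\theta r)\,d\theta,\qquad j=0,1 .
\end{equation}
By this formula, and by differentiating \eqref{P}, both $P$ and $\pa_r(rP)$ are continuous across $r=0$ and bounded by $\A(g_y^*)$. Hence $F[g]=rN(P)$ is continuously differentiable in $r$, with
\[
\pa_rF[g]=N(P)+\nabla N(P)\cdot\big(\pa_r(rP)-P\big).
\]
Applying \eqref{P2} to one factor $P$ in each term, we get $|\pa_rF[g]|\lesssim Mw\,\A(g_y^*)$. We differentiate $I[g]$ under the integral sign and use \eqref{st2} again:
\begin{equation}\label{der}
\|\pa_yI[g]\|_q\lesssim MK_T\|g_y\|_q .
\end{equation}

\smallskip\noindent\emph{The modulus of continuity.}
Given $f\in\CM$ and $h>0$, take the Steklov mean
\[
g(t,y)=\frac1h\int_0^hf(t,y+k)\,dk,\qquad\text{so that}\quad hg_y=f(\cdot,\cdot+h)-f .
\]
Then $g\in\CM$, and both $\|f-g\|_q$ and $h\|g_y\|_q$ are at most $\om_q(f,h)$. By \eqref{lip} and \eqref{der},
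\[
\om_q(I[f],h)\le2\|I[f]-I[g]\|_q+h\|\pa_yI[g]\|_q\lesssim MK_T\,\om_q(f,h).
\]
This is \eqref{mod}. \qed

\subsection{The integral equation}
For unconditional uniqueness we need \eqref{IE} to hold for every solution, with no extra hypothesis.

\begin{lem}\label{equiv}
{\rm(i)} The profile of a solution $u$ satisfies \eqref{IE}. It lies in $\CM$ for some $M\lesssim\|\pa u\|_{L^\infty_tH^{s-1}}$.

{\rm(ii)} If $f\in\CM\cap C([0,T];H^{s-1}(\R))$ satisfies \eqref{IE}, then $f$ is the profile of a solution $u\in C([0,T];H^s)\cap C^1([0,T];H^{s-1})$.
\end{lem}

\begin{proof}
Let $u$ be any radial function such that $(u,\pa_tu)$ is bounded and weakly continuous in $H^s\times H^{s-1}$. By Lemma \ref{sob}, $v_t+v_r$ is bounded, continuous in $t$, and uniformly H\"older continuous in $r$. The same lemma gives $f\in\CM$ with $M$ as stated. By parity, $f(t,t\pm r)=v_r(t,r)\pm v_t(t,r)$. For $r>0$ it follows that
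\begin{equation}\label{recover}
\frac12\int_{-1}^1f(t,t+\theta r)\,d\theta=\frac vr=u,\qquad
P[f]=\Big(\frac{v_t}r,\ \frac{v_r-u}r\Big)=(u_t,u_r).
\end{equation}
So the nonlinearity in \eqref{nlw} equals $F[f]/r$. Recall that $|F[f]|\lesssim M^2w$ is locally integrable, and note that $F[f]$ is odd in $r$ for any $f$.

The radial test functions on $(0,T)\times\R^3$ are exactly the functions $\psi(t,|x|)/|x|$ with $\psi\in C_c^\infty((0,T)\times\R)$ odd in $r$, and $\Box(\psi/r)=(\psi_{tt}-\psi_{rr})/r$. Since $v$ and $F[f]$ are odd, the equation for $u$ is equivalent to $v_{tt}-v_{rr}=F[f]$ in $\mathcal D'((0,T)\times\R)$. In terms of the profile this reads $\pa_tf(t,y)=F[f](t,y-t)$. In other words, the continuous function $f-I[f]$ does not depend on $t$. This proves (i).

For (ii), it now suffices to find $u$ of the stated regularity with data $(u_0,u_1)$ and profile $f$. Let $E$ and $O$ be the even and odd parts in $r$ of $f(t,t+r)$. Both belong to $C([0,T];H^{s-1})$, and $E(0)=(Ru_0)'$, $O(0)=Ru_1$. By \eqref{IE}, $(\pa_t-\pa_r)(E+O)=F[f]$, and the even part of this identity is $E_t=O_r$. Hence
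\[ v(t)=Ru_0+\int_0^tO(\tau)\,d\tau \]
satisfies $v_t=O$ and $v_r=E$. We take $u=R^{-1}v$.
\end{proof}

\section{Local well-posedness}\label{lwp}
We now prove Theorem \ref{main}, with $c_0=(4C_0C_1)^{-1}$.

\subsection{Local existence}
Assume \eqref{small} and put $M=2C_0\ep$, so that $C_1MK_T\le1/2$. Let $X$ be the Banach space of continuous functions on $[0,T]\times\R$ with finite norm $\|f\|_2+\|f\|_\infty$. The set
\[
B=\big\{f\in X:\ \om_q(f,h)\le2\om_q(f_0,h)\ \text{ for all }h>0,\ q\in\{2,\infty\}\big\}
\]
is closed and contains $f_0$. By \eqref{data}, $B\subset\CM$. Since $I[0]=0$, \eqref{lip} shows that $I$ maps $B$ into $X$ with Lipschitz constant at most $1/2$. By \eqref{mod}, for $f\in B$,
\[
\om_q(f_0+I[f],h)\le\om_q(f_0,h)+\tfrac12\om_q(f,h)\le2\om_q(f_0,h).
\]
So $f\mapsto f_0+I[f]$ is a contraction of $B$. Let $f$ be its fixed point.

Since $f^*\in L^2$, dominated convergence gives $f\in C([0,T];L^2)$. Moreover,
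\[
\om_2\big(f(t')-f(t),h\big)\le\min\big(2\|f(t')-f(t)\|_{L^2},\ 4\om_2(f_0,h)\big).
\]
Dominated convergence in \eqref{besov} then gives $f\in C([0,T];H^{s-1})$. By Lemma \ref{equiv}(ii), $f$ is the profile of a solution $u\in C([0,T];H^s)\cap C^1([0,T];H^{s-1})$.

We turn to the lifespan. The definition of $w$ gives $K_T\le T^\al/\al$, and $K_{\la T}\le K_T+\ln\la$ for $\la\ge1$. Take any $\ep_0\in(0,\al c_0/2]$ and let $c=\min(c_0/2,\ep_0^{1/\al})$. Then
\[
\ep K_T\le\begin{cases}
c^\al/\al&\text{if }T=c\,\ep^{-1/\al},\\
\ep_0/\al+c&\text{if }T=\exp(c\ep^{-1}),\ \ep<\ep_0,\\
c^\al/\al+c&\text{if }T=c\exp(c\ep^{-1}),\ \ep<1.
\end{cases}
\]
In each case \eqref{small} holds. This proves \eqref{life}. Since $c_0$ is inversely proportional to $|a|+|b|$, it also proves the two variants in Remark \ref{threshold}.

\subsection{Unconditional uniqueness}
Let $u$ and $\tilde u$ be solutions on an arbitrary interval $[0,T]$ with the same data. By Lemma \ref{equiv}(i), their profiles $f,\tilde f$ solve \eqref{IE} and lie in $\CM$, where $M$ depends only on the norms of $\pa u$ and $\pa\tilde u$ in $L^\infty([0,T];H^{s-1})$. Choose $T_1\in(0,T]$ with $C_1MK_{T_1}\le1/2$. On $[0,T_1]$, \eqref{lip} gives
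\[ \|f-\tilde f\|_\infty\le\tfrac12\|f-\tilde f\|_\infty<\infty . \]
Thus $f=\tilde f$, and by \eqref{recover}, $(u,\pa_tu)=(\tilde u,\pa_t\tilde u)$ on $[0,T_1]$. We restart at time $T_1$ with the same $M$, and reach $T$ in finitely many steps.

\subsection{Space-time bound and dependence on the data}
Let $f$ and $\tilde f$ be the fixed points for two pairs of data that satisfy \eqref{small}. Put $d=\tilde f-f$ and $d_0=\tilde f_0-f_0$. Using \eqref{lip} with the larger of the two values of $M$, we get
\begin{equation}\label{L2}
\|d\|_2\le2\|d_0\|_{L^2}.
\end{equation}
In particular $\|f\|_2\le2\|f_0\|_{L^2}$. By \eqref{recover}, \eqref{P1}, \eqref{st1} and \eqref{iso},
\[
\int_0^T\!\!\int_{\R^3}w(|x|)|\pa u|^2\,dx\,dt
=4\pi\int_0^T\!\!\int_0^\infty w\,|rP[f]|^2\,dr\,dt
\lesssim K_T\|\pa u(0)\|_{L^2}^2 .
\]
Since $r^{-1+2\de}\langle r\rangle^{-2\de}\le w(r)$, this proves \eqref{kss}.

Finally, the definition of $B$ gives $\om_2(d,h)\le4\om_2(f_0,h)+2\om_2(d_0,h)$. Together with \eqref{L2}, this yields
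\[
\om_2(d,h)\le4\min\big(\|d_0\|_{L^2},\ \om_2(f_0,h)\big)+2\om_2(d_0,h).
\]
Fix $f_0$ and let $d_0\to0$ in $H^{s-1}$. By \eqref{besov}, \eqref{L2} and dominated convergence, $d\to0$ in $C([0,T];H^{s-1})$. By \eqref{iso}, the same holds for $\pa(\tilde u-u)$. The $L^2$ norm of $\tilde u-u$ is then controlled by integrating in $t$. Theorem \ref{main} is proved. \qed

\begin{rem}\label{ode}
One cannot have $\ep_0=1$ in \eqref{life} for all $(a,b)$. Take $u_0=0$ and a radial $u_1\in C_c^\infty$ equal to $\la>0$ on $|x|\le1$, small enough that $\ep<1$. Then \eqref{life} with $\ep_0=1$ would give a solution $u$ on $[0,1]$. For $(a,b)=(2/\la,0)$, the function $U(t)=-a^{-1}\ln(1-2t)$ solves the equation with the same data on $|x|\le1$. The values of $I[f]$ on the triangle $|y-t|\le1-t$ involve only the values of $f$ there. So the uniqueness proof, with suprema taken over this triangle, gives $u=U$ for $|x|\le1-t$ and $t<1/2$. This is impossible, since $U$ is unbounded and $H^s\subset L^\infty$.
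\end{rem}

\begin{rem}
The same proof applies to $a|\pa_tu|^p+b|\nabla_xu|^p$ when $2<p<3$ and $\frac52-\frac1{p-1}<s<2$. The factor $Mw$ in \eqref{Fdiff} and in the bound for $\pa_rF$ becomes $(Mw)^{p-1}$, and Lemma \ref{st} holds for the weight $w^{p-1}$ with the same proof. The condition \eqref{small} becomes $\ep^{p-1}\int_0^Tw^{p-1}dr\le c_0$. As $w^{p-1}\in L^1(\R)$, small solutions are global. This recovers the 3-D case of the global existence result in \cite[Theorem 1.3]{HJLW}.
\end{rem}

\end{document}
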